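# The low Mach number limit for measure-valued Euler flows, with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Klingenberg and Markfelder showed that dissipative measure-valued solutions of the compressible Euler system converge to the smooth incompressible solution as the Mach number vanishes. We give one short proof for both well-prepared and ill-prepared data. It tests the equations once and, for $C^2$ pressure laws, uses neither the relative energy inequality nor Strichartz estimates. The ill-prepared theorem was stated for $C^1$ pressure laws, and we show that it is false in that generality. It holds if the pressure has a first-order Taylor remainder $O(|\rho-\bar\rho|^{1+\alpha})$ at the background density with $\alpha>2/(N+1)$, and this range is optimal.

## 1. Results

### 1.1 Setting

Let $N\in\{2,3\}$ and $\Omega=\mathbb T^N$ or $\mathbb R^N$. Consider
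$$
\partial_t\rho+\operatorname{div}m=0,\qquad
\partial_tm+\operatorname{div}\frac{m\otimes m}{\rho}+\frac{\nabla p(\rho)}{\varepsilon^2}=0,
$$
where $p\in C[0,\infty)\cap C^1(0,\infty)$ and $p'>0$.

We normalise the background density to $\bar\rho=1$ and take $p'(1)=1$. This loses no generality: with $c^2=p'(\bar\rho)$, divide $\rho$ and $m$ by $\bar\rho$, replace $p$ by $p(\bar\rho\,\cdot)/(\bar\rho c^2)$, and replace $\varepsilon$ by $\varepsilon/c$.

With $P(\rho)=\rho\int_1^\rho p(z)z^{-2}dz$, put
$$
H(\rho)=P(\rho)-P(1)-P'(1)(\rho-1),\qquad q(\rho)=p(\rho)-p(1)-(\rho-1).
$$
Thus $H''=p'/\rho>0$, $H(1)=H'(1)=0$ and $H''(1)=1$. For $\Psi=(s,U)\in\mathbb R\times\mathbb R^N$ with $r=1+\varepsilon s>0$, the relative energy density is
$$
e[\Psi]=\frac{|m-\rho U|^2}{2\rho}+\frac{H(\rho)-H(r)-H'(r)(\rho-r)}{\varepsilon^2}\ \ge 0 .
$$
The energy density is $e=e[0]$. At $\rho=0$ the kinetic term is $0$ if $m=0$ and $+\infty$ otherwise.

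Following [FKM], a *dissipative measure-valued (DMV) solution* consists of measurable families of probability measures $Y_{0,x}$ and $Y_{t,x}$ in the variables $(\rho,m)$, a function $0\le D\in L^\infty(0,T)$, and finite measures $\mu^C,\mu^M$ with the properties below. We write $\langle\cdot\rangle$ for the $Y$-average, $\int$ for $\int_\Omega dx$, and $E(t)=\int\langle e\rangle$. For all scalar $\varphi$ and vector $U$ in $C_c^\infty([0,T)\times\Omega)$,
$$
\begin{aligned}
\int_0^T\!\!\int\big\langle\rho\,\partial_t\varphi+m\cdot\nabla\varphi\big\rangle+\int\langle\rho\rangle\varphi\Big|_{t=0}&=-\iint\nabla\varphi\cdot d\mu^C,\\
\int_0^T\!\!\int\Big\langle m\cdot\partial_tU+\frac{m\otimes m}{\rho}:\nabla U+\frac{p}{\varepsilon^2}\operatorname{div}U\Big\rangle+\int\langle m\rangle\cdot U\Big|_{t=0}&=-\iint\nabla U:d\mu^M .
\end{aligned}\tag{1}
$$
Moreover, for some $0\le\xi\in L^1(0,T)$ and almost every $\tau$,
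$$
E(\tau)+D(\tau)\le E(0),\qquad (|\mu^C|+|\mu^M|)([0,\tau]\times\Omega)\le\int_0^\tau\xi D\,dt. \tag{2}
$$

Fix $k>N/2+1$ and set $X=C([0,T];H^k)\cap C^1([0,T];H^{k-1})$. We use the classical existence theorem [K, KL]: for solenoidal $v_0\in H^k$, the system
$$
\partial_tv+v\cdot\nabla v+\nabla\Pi=0,\qquad \operatorname{div}v=0,\qquad v(0)=v_0
$$
has a solution $v\in X$ for every $T$ less than its life span $T_{\max}>0$, with $\Pi=-\Delta^{-1}\operatorname{div}\operatorname{div}(v\otimes v)$.

### 1.2 Statements

For $0<\alpha\le1$, consider the condition
$$
q(\rho)=O(|\rho-1|^{1+\alpha})\quad\text{as }\rho\to1. \tag{P$_\alpha$}
$$
Condition $(\mathrm P_1)$ holds whenever $p'$ is Lipschitz near $1$. In particular it holds for every isentropic law.

**Theorem 1.** *Let $s_0,u_0\in H^k(\Omega)$, let $v_0$ be the Helmholtz projection of $u_0$, and let $T<T_{\max}$. Consider DMV solutions indexed by $\varepsilon\to0$, with $\xi$ independent of $\varepsilon$ and*
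$$
\int\big\langle e[s_0,u_0]\big\rangle\Big|_{t=0}\to0. \tag{3}
$$

**(a)** *If $\Omega=\mathbb T^N$, $s_0=0$ and $u_0=v_0$, then*
$$
\|D\|_{L^\infty(0,T)}\to0,\qquad \operatorname*{ess\,sup}_{0<t<T}\int\langle e[0,v]\rangle\to0 .
$$

**(b)** *Let $\Omega=\mathbb R^N$ and $\mu^C=0$. Assume $p=O(H)$ as $\rho\to\infty$, and $(\mathrm P_1)$. Then for every compact $B$ and every $\delta\in(0,T)$,*
$$
\|D\|_{L^\infty(0,T)}\to0,\qquad \operatorname*{ess\,sup}_{\delta<t<T}\int_B\langle e[0,v]\rangle\to0 . \tag{4}
$$

**(c)** *If also $k>N/2+2$ and $s_0,u_0\in W^{k,1}$, then (b) holds with $(\mathrm P_1)$ replaced by $(\mathrm P_\alpha)$, for any $\alpha>2/(N+1)$.*

Part (a) is Theorem 3.1 of [FKM]; we refer throughout to the arXiv version. Theorem 3.2 of [FKM] asserts (4) for data as in (c) and $\mu^C=0$, assuming
$$
\limsup_{\rho\to\infty}p/P<\infty,\qquad \liminf_{\rho\to\infty}p/\rho^\gamma>0\quad\text{for some }\gamma>1. \tag{5}
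$$
These conditions imply $p=O(H)$, because $P-H$ is affine and $H$ grows at least linearly.

The only hypothesis we add is therefore $(\mathrm P_\alpha)$. The original proof uses such regularity tacitly: its Steps 3 and 4 treat $\varepsilon^{-1}(P''(r)-P''(1))$ as bounded, and control $\varepsilon^{-2}q$ by the energy. The hypothesis cannot be omitted, and its exponent cannot be lowered.

**Theorem 2.** *Let $\Omega=\mathbb R^N$ and $\alpha=2/(N+1)$. There are a $C^1$ pressure with $p'>0$ satisfying (5) and $(\mathrm P_\alpha)$, data $s_0\in C_c^\infty$ and $u_0=0$, and DMV solutions with $\mu^C=\mu^M=0$ satisfying (3), for which both conclusions in (4) fail.*

### 1.3 Earlier proofs and what is new

For smooth solutions the limit goes back to Ebin [E], Klainerman–Majda [KM] and Ukai [U]. Desjardins–Grenier [DG] brought in Strichartz estimates for weak viscous solutions. We know of two schemes that lead from weak solutions with ill-prepared data to incompressible Euler flow.

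The first is that of [FKM], also used in [CDNT, NT]. It inserts the incompressible flow plus an acoustic wave into the general relative energy inequality. It then expands the remainder, finds cancellations among its singular terms, and estimates the others one by one. This requires an essential/residual splitting, $L^\gamma$ bounds and $L^p$–$L^q$ decay estimates.

The second is Masmoudi's [M], for viscous isentropic fluids; see also [JJL]. It pairs the equations directly with the linear acoustic wave, an idea we keep. As presented in [JJL], it works with $m/\sqrt\rho$ and $\sqrt{2H}/\varepsilon$. It needs conversion estimates for these variables, mollified acoustic data and Strichartz estimates.

Our proof of (a) and (b) rests on three simplifications.

1. Up to $o(1)$, the relative energy equals the energy, minus a linear pairing, plus a constant. We make this approximation at fixed time, so its error is never differentiated.
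2. One test function, containing a small Bernoulli corrector, evaluates the pairing. The linear singular terms vanish identically, and the convective terms complete to a square.
3. Only qualitative decay of sound is needed, and we prove it in a few lines.

The only result quoted in that proof is the existence of $v$. Part (b) also drops three assumptions of [FKM]: the $W^{k,1}$ condition, one derivative of the data, and the lower bound $p\gtrsim\rho^\gamma$. The linear form of the equations is Lighthill's [Li], and completing the square is the usual weak–strong uniqueness computation [BDS].

Section 2 is the complete proof of (a) and (b). Sections 3 and 4 concern only rough pressure laws. To our knowledge the threshold $2/(N+1)$ is new.

## 2. Proof of Theorem 1(a) and (b)

Throughout, $\varepsilon$ is small and $C$ is independent of $\varepsilon$. Every $o(1)$ is uniform in $t,x,\rho,m$. Statements about a time $t$ hold for $t=0$ and for almost every $t\in(0,T)$. Put
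$$
\sigma=\frac{\rho-1}{\varepsilon},\qquad W=(\sigma,m),\qquad \|f\|=\|f\|_{L^2}+\|f\|_{L^\infty}.
$$

### Step 1. Two pointwise facts

Since $H$ is convex and $H''(1)=1$, we have $H\ge c\min(|\rho-1|^2,|\rho-1|)$ for some $c>0$. Hence $|\rho-1|\le C(\sqrt H+H)$ and $\rho\le C(1+H)$. As $H\le\varepsilon^2e$ and $|m|\le\sqrt{2\rho e}$,
$$
|W|\le C(\sqrt e+\varepsilon e). \tag{6}
$$

For $\Psi=(s,U)$ in a bounded set, we have $H'(r)=\varepsilon s(1+o(1))$ and $H(r)=\frac12\varepsilon^2s^2(1+o(1))$. Inserting these and $\rho=1+\varepsilon\sigma$ in the definition of $e[\Psi]$ gives
$$
e[\Psi]=e-W\cdot\Psi+\tfrac12|\Psi|^2+o(1)\,|\Psi|\,(|W|+|\Psi|). \tag{7}
$$

In particular $e\le e[\Psi]+2|W||\Psi|$. By (6) and Young's inequality, $e\le2e[\Psi]+C|\Psi|^2$. So (3) bounds $E(0)$, and then (2) and (6) give
$$
E(t)\le C,\qquad \int\langle|W|\rangle|f|\le C\|f\|. \tag{8}
$$
Consequently the error term in (7) integrates to $o(1)$ whenever $\|\Psi\|\le C$.

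### Step 2. The comparison field

Let $L(s,U)=(\operatorname{div}U,\nabla s)$, a skew-adjoint operator with constant coefficients. Define
$$
V=(0,v),\qquad A=(s,a)=\exp(-tL/\varepsilon)(s_0,u_0-v_0),\qquad \Psi=V+A .
$$
In case (a), $A=0$. In all cases the Sobolev norms of $A$ are constant in time, and $a$ is a gradient. Hence $\Psi$ is bounded in $H^k\subset W^{1,\infty}$, and $\|\Psi\|_2^2=\|v\|_2^2+\|A\|_2^2$ is constant. Set
$$
\mathcal E(t)=\int\langle e[\Psi]\rangle,\qquad I(t)=\int\langle W\rangle\cdot\Psi .
$$
By (7), $\mathcal E=E-I+\frac12\|\Psi\|_2^2+o(1)$. Since $\mathcal E(0)\to0$ by (3), the energy inequality gives
$$
\mathcal E(\tau)+D(\tau)\le I(0)-I(\tau)+o(1). \tag{9}
$$

Also by (7), $e[V]-e[\Psi]=(W-V)\cdot A-\frac12|A|^2$ up to the error terms. So by (8), for every weight $w\ge0$,
$$
\int w\,\langle e[V]\rangle\le C\|w\|\,\big(\mathcal E+\|A\|_\infty+o(1)\big). \tag{10}
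$$

### Step 3. One test

Divide the first equation in (1) by $\varepsilon$, add the second, and cut off in time. For $\Phi=(\varphi,U)$ and almost every $\tau$,
$$
\begin{aligned}
\Big[\int\langle W\rangle\cdot\Phi\Big]_0^\tau
={}&\int_0^\tau\!\!\int\Big\langle W\cdot\Big(\partial_t+\frac L\varepsilon\Big)\Phi+\frac{m\otimes m}{\rho}:\nabla U+\frac q{\varepsilon^2}\operatorname{div}U\Big\rangle\\
&+\int_{[0,\tau]\times\Omega}\Big(\frac{\nabla\varphi}{\varepsilon}\cdot d\mu^C+\nabla U:d\mu^M\Big).
\end{aligned}\tag{11}
$$
In case (b), the two hypotheses on $p$ give $|q|\le CH\le C\varepsilon^2e$. All averaged coefficients in (11) then lie in $L^\infty(0,T;L^1+L^2)$. Since $H^{k-1}\subset L^2\cap C_b$, identity (11) extends by density to $\Phi\in X$. In case (a) we use only solenoidal $U$. Mollification preserves this property, so the same extension works with no pressure term.

Let $S=\frac12(\nabla v+\nabla v^{\mathsf T})$ and $b=\Pi-\frac12|v|^2$. Then $b\in X$, because $X$ is an algebra preserved by bounded Fourier multipliers. The Euler equation reads $\partial_tv+\nabla b=-2Sv$. We choose
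$$
\Phi=\Psi+(\varepsilon b,0),\qquad\text{so that}\qquad \Big(\partial_t+\frac L\varepsilon\Big)\Phi=(\varepsilon\,\partial_tb,\,-2Sv).
$$
Apart from the terms containing $a$, the integrand in (11) is
$$
\varepsilon\sigma\,\partial_tb-2m\cdot Sv+\frac{m\cdot Sm}{\rho}
=\frac{(m-\rho v)\cdot S(m-\rho v)}{\rho}-v\cdot Sv+\varepsilon\sigma\,(\partial_tb-v\cdot Sv).
$$
The first term on the right is at most $2|S|\,e[V]$ in modulus. The second equals $-\operatorname{div}(\frac12|v|^2v)$ and integrates to zero. The third contributes $O(\varepsilon)$ by (8).

The terms containing $a$ contribute at most
$$
R=\int_0^T\!\!\int\Big\langle 2e\,|\nabla a|+\frac{|q|}{\varepsilon^2}|\operatorname{div}a|\Big\rangle .
$$
The measures contribute at most $C\int_0^\tau\xi D$, since either $s=0$ or $\mu^C=0$. The left side of (11) is $I(\tau)-I(0)+O(\varepsilon)$, again by (8).

Insert these bounds in (9) and use (10) with $w=|S|$:
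$$
\mathcal E(\tau)+D(\tau)\le o(1)+R+C\int_0^T\|A\|_\infty\,dt+C\int_0^\tau(1+\xi)(\mathcal E+D)\,dt .
$$
Gronwall's lemma yields
$$
\|\mathcal E+D\|_{L^\infty(0,T)}\le o(1)+CR+C\int_0^T\|A\|_\infty\,dt. \tag{12}
$$
In case (a) we have $A=0$ and $R=0$, so **(a) is proved**.

### Step 4. Sound decays

The following lemma uses van der Corput's differencing trick.

**Lemma.** *If $N\ge2$ and $F\in L^1(\mathbb R^N)$, then*
$$
\sup_x\Big|\int_{\mathbb R^N}\exp\big(ix\cdot\zeta+i\theta|\zeta|\big)F(\zeta)\,d\zeta\Big|\to0\qquad\text{as }|\theta|\to\infty .
$$

*Proof.* For every $x$, the square of the modulus is at most $\int|J_\theta(\eta)|\,d\eta$, where
$$
J_\theta(\eta)=\int\exp\big(i\theta(|\zeta+\eta|-|\zeta|)\big)\,F(\zeta+\eta)\overline{F(\zeta)}\,d\zeta .
$$
For $\eta\ne0$ the phase is smooth and has no critical point off the line $\mathbb R\eta$, which is a null set. Approximate the amplitude in $L^1$ by functions in $C_c^\infty(\mathbb R^N\setminus\mathbb R\eta)$ and integrate by parts once. This shows that $J_\theta(\eta)\to0$ for almost every $\eta$. The bound $|J_\theta(\eta)|\le\int|F(\zeta+\eta)F(\zeta)|\,d\zeta$ is integrable in $\eta$, so dominated convergence applies. ∎

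On $\mathbb R^N$, with $n=\zeta/|\zeta|$,
$$
\widehat A(t,\zeta)=\frac12\sum_\pm\exp(\mp it|\zeta|/\varepsilon)\,(\widehat s_0\pm n\cdot\widehat u_0)\,(1,\pm n). \tag{13}
$$
Since $k>N/2+1$, we have $(1+|\zeta|)(|\widehat s_0|+|\widehat u_0|)\in L^1$. By the lemma, $\|A(t)\|_{W^{1,\infty}}=\omega(t/\varepsilon)$ for a bounded function $\omega$ that tends to $0$ at infinity.

In case (b), $|q|\le C\varepsilon^2e$, so $R\le C\int_0^T\omega(t/\varepsilon)\,dt\to0$. Thus (12) gives $\mathcal E+D\to0$ in $L^\infty(0,T)$. Finally, (10) with $w=\mathbf 1_B$ gives the second limit in (4). **This proves (b).** ∎

## 3. Rough pressures: proof of Theorem 1(c)

We may assume $\alpha<1$. The hypotheses now give $|q|\le C(H+H^{(1+\alpha)/2})$. Hence $\langle q\rangle$ still lies in $L^\infty(0,T;L^1+L^2)$, and (12) holds. It remains to show that $R\to0$.

By Jensen's and Hölder's inequalities, the new part of $R$ is at most
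$$
C\varepsilon^{\alpha-1}\int_0^T\!\!\int\langle e\rangle^{\frac{1+\alpha}2}|\operatorname{div}a|
\le C\varepsilon^{\alpha-1}\int_0^T\|\operatorname{div}a\|_2^{1-\alpha}\,\|\operatorname{div}a\|_\infty^{\alpha}\,dt .
$$
We use the standard dispersive estimate [BCD, Chapter 8]:
$$
\big\|\exp(i\theta\sqrt{-\Delta})f\big\|_\infty\le C|\theta|^{-(N-1)/2}\|f\|_{\dot B^{(N+1)/2}_{1,1}} .
$$
By (13), $\operatorname{div}a$ is a combination of such waves with $f=\sqrt{-\Delta}\,s_0$ and $f=\operatorname{div}u_0$. Their Besov norms are finite, since $W^{k,1}\subset\dot B^{(N+3)/2}_{1,1}$ for $k>(N+3)/2$. The new part of $R$ is therefore at most
$$
C\varepsilon^{\alpha-1}\int_0^T(\varepsilon/t)^{\alpha(N-1)/2}dt\le C\varepsilon^{\alpha(N+1)/2-1}\to0 .\qquad∎
$$

## 4. The threshold is sharp: proof of Theorem 2

Put $\alpha=2/(N+1)$ and $\kappa=2/(1+\alpha)$. Thus $\kappa=6/5$ if $N=2$ and $\kappa=4/3$ if $N=3$.

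For an oscillating pressure law, small density fluctuations can change the mean pressure at little cost in energy. We use this to switch a sound wave off and later bring it back to the origin.

### The pressure

For small $|h|$ let
$$
p(1+h)=1+h+g(h),\qquad g(h)=|h|^{1+\alpha}\sin\big(|h|^{-1/4}\big),\qquad g(0)=0.
$$
Since $\alpha>1/4$, $g$ is $C^1$ with $g'(0)=0$. Extend $p$ to a $C^1$ function on $[0,\infty)$ with $p'>0$ and $p=\rho^2$ for large $\rho$. Then (5) and $(\mathrm P_\alpha)$ hold.

For small $h$ and $y$, the equation $g(z)=y$ has nearest roots $h_-\le h\le h_+$, and
$$
|h_\pm-h|\le C\big(|h|^{5/4}+|y|^{\kappa/2}\big). \tag{14}
$$
To see this, let $d=|y|^{\kappa/2}$, so that $d^{1+\alpha}=|y|$. The case $h=y=0$ is trivial.

If $|h|\ge2d$ and $h\neq0$, the sine takes both values $\pm1$ on each side of $h$ within distance $C|h|^{5/4}\le|h|/2$. At those points $|g|\ge|y|$, so the intermediate value theorem gives roots. If $|h|<2d$, apply the previous case to $\pm3d$.

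The roots $h_\pm$ are semicontinuous, hence Borel, functions of $(h,y)$.

### A free wave

Take a radial $\psi_0\in C_c^\infty(\{|x|<1\})$ with $\|\Delta\psi_0\|_2=1$. Let $\psi(\theta,x)$ solve
$$
\psi_{\theta\theta}=\Delta\psi,\qquad \psi(0)=\psi_0,\qquad \psi_\theta(0)=0 .
$$
All Sobolev norms of $\psi$ and $\psi_\theta$ are bounded, $\|(\Delta\psi,\nabla\psi_\theta)\|_2=1$, and $\psi=0$ for $|x|\ge1+|\theta|$. Moreover,
$$
\|(\psi,\psi_\theta)\|_1\le C(1+|\theta|)^{(N-1)/2}.
$$
On the shell $\big||x|-|\theta|\big|\le2$ this follows from Cauchy–Schwarz. In the region $|x|<|\theta|-2$, $\psi$ vanishes if $N=3$. If $N=2$, Poisson's formula gives there $|(\psi,\psi_\theta)|\le C|\theta|^{-1/2}(|\theta|-|x|)^{-3/2}$, whose integral is $O(|\theta|^{1/2})$.

Interpolating with $L^2$ and using $(N-1)(2-\kappa)/2=2\kappa-2$, we obtain
$$
\|(\psi,\psi_\theta)\|_\kappa^\kappa\le C(1+|\theta|)^{2\kappa-2}. \tag{15}
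$$

### The mean flow

Let $\Lambda$ be a large constant, fixed below. Constants written $C$ do not depend on $\Lambda$, while $C_\Lambda$ and $o(1)$ may. For $|t|\le1$ set
$$
\chi(t)=(1-t^6)^3,\qquad \phi(t,x)=\Lambda\,\chi(t)\,\psi(t/\varepsilon,x).
$$
Extend both functions 2-periodically in $t$; the extensions are $C^2$ in $t$. Take $T=3$. By periodicity it suffices to make estimates for $|t|\le1$.

Define
$$
s=\Delta\phi,\qquad r=1+\varepsilon s,\qquad a=-\varepsilon\nabla\partial_t\phi,
$$
$$
f=\varepsilon\,\partial_t^2\phi-\varepsilon^{-1}\Delta\phi=\Lambda\,(2\chi'\psi_\theta+\varepsilon\chi''\psi).
$$
Then $(s,a)$ is bounded in every $H^j$, and $\|(s,a)\|_2^2=\Lambda^2\chi^2+o(1)$.

Since $a$ is a radial field, $\operatorname{div}(a\otimes a/r)=\nabla K$, where
$$
K(x)=G(x)-(N-1)\int_1^\infty G(\lambda x)\,\frac{d\lambda}{\lambda}\quad(x\ne0),\qquad G=\frac{|a|^2}{r}.
$$
With $y=\varepsilon^2(f-K)$, the definitions give
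$$
\partial_tr+\operatorname{div}a=0,\qquad
\partial_ta+\operatorname{div}\frac{a\otimes a}{r}+\frac{\nabla(r+y)}{\varepsilon^2}=0. \tag{16}
$$

We have $|\nabla K|\le C_\Lambda$, and $K=0$ for $|x|\ge1+1/\varepsilon$. Hence $|y|\le C_\Lambda\varepsilon$. Minkowski's inequality gives $\|K\|_\kappa\le C\|G\|_\kappa\le C_\Lambda$. Also $|\chi'|^\kappa\le Ct^6\le C(1-\chi^2)$, because $5\kappa\ge6$. So (15) yields
$$
\varepsilon^{-2}\|y\|_\kappa^\kappa=\varepsilon^{2\kappa-2}\|f-K\|_\kappa^\kappa\le C\Lambda^\kappa(1-\chi^2)+o(1). \tag{17}
$$

### The measures

For $t>0$, take the roots $h_\pm$ belonging to $h=\varepsilon s(t,x)$ and $y=y(t,x)$. Let $Y_{t,x}$ be the law under which $\rho\in\{1+h_-,1+h_+\}$, $\langle\rho\rangle=r$, and $m=\rho a/r$. Then
$$
\langle m\rangle=a,\qquad \Big\langle\frac{m\otimes m}{\rho}\Big\rangle=\frac{a\otimes a}{r},\qquad \langle p\rangle=r+y .
$$
By (16), equations (1) hold with $\mu^C=\mu^M=0$, provided that $Y_{0,x}$ has mean $(1+\varepsilon s_0,0)$, where $s_0=\Lambda\Delta\psi_0$.

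Since $\kappa<2$, (14) and (17) allow us to fix $\Lambda$ so large that
$$
\int\langle|\sigma-s|^2\rangle\le C\Lambda^\kappa(1-\chi^2)+o(1)\le\tfrac12\Lambda^2(1-\chi^2)+o(1).
$$
On the support of $Y$ we have $\rho\to1$ uniformly, and $\langle\sigma\rangle=s$. Therefore
$$
\langle e\rangle=\tfrac12(1+o(1))\big(s^2+|a|^2+\langle|\sigma-s|^2\rangle\big),\qquad
E(t)\le\tfrac14\Lambda^2(1+\chi^2)+o(1). \tag{18}
$$

Finally let
$$
Y_{0,x}=\tfrac12\sum_\pm\delta_{(1+\varepsilon s_0,\ \pm\beta_\varepsilon\nabla\psi_0)} .
$$
This has the required mean. For $\beta_\varepsilon=0$ its energy would be $\frac12\Lambda^2+o(1)$. By (18), we can therefore let $\beta_\varepsilon\to0$ slowly enough that $E(0)\ge\sup_{t>0}E(t)$. Then (3) holds with $u_0=0$, and (2) holds with $D=E(0)-E$ and $\xi=0$.

### Failure of both conclusions

Here $v=0$ and $T_{\max}=\infty$. By (18),
$$
D(t)\ge\tfrac14\Lambda^2\big(1-\chi(t)^2\big)-o(1),
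$$
so $D$ does not tend to zero.

For $|t-2|\le\varepsilon$, the pair $(s,a)$ is supported in $B=\{|x|\le2\}$, and $\chi=1-o(1)$. On this set of times, which has positive measure, (18) gives
$$
\int_B\langle e[0,v]\rangle\ge\tfrac12\Lambda^2-o(1).
$$
So the second limit in (4) fails too, with $\delta=1$. ∎

The example uses non-Dirac measures, as the definition in [FKM] allows. It makes no assertion about ordinary weak solutions.
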